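\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\mathsf e}
\newcommand{\kk}{\mathbf k}
\newcommand{\hf}{\tfrac12}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

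\title[Irreducible modules for Hecke-Clifford algebras]{Irreducible modules for the degenerate affine Hecke-Clifford algebra of type $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible supermodules of the degenerate affine Hecke-Clifford algebra of type $B_n$, which answers a question of Khongsap and Wang for this type. The result covers every central character and all parameters with nonzero value on the long roots, including the deformation parameter of Chan. Up to parity, the irreducible supermodules correspond to the sequences $(P_1,P_2,\ldots)$ of even monic polynomials of total degree $2n$ in which $P_{j+1}(z)$ divides $(z-\mu+j-\frac12)P_j(z-1)$. Here $\mu$ is the normalized ratio of the two root parameters. As a consequence, the supermodules with a given central character are counted by partitions and multisets of segments of odd length. In type $D_n$ we obtain a classification up to the diagram automorphism, which is explicit outside a set of central characters of codimension two.
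\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are over $\C$. The spin representations of a Weyl group $W$ are governed by the smash product $\Seg(W)$ of $W$ with a Clifford algebra. The degenerate affine Hecke-Clifford algebras stand to $\Seg(W)$ as Lusztig's graded Hecke algebras stand to $\C[W]$. Nazarov \cite{Na} defined them in type $A_{n-1}$, and Khongsap and Wang \cite{KW} in types $B_n$ and $D_n$. Chan \cite{Ch} added a parameter $N$ in the last two types and developed a theory of Dirac cohomology for all three.

The representation theory in type $A_{n-1}$ is well developed. It has been studied through crystals \cite{BK,Kl}, multisegments \cite{HKS}, seminormal forms \cite{Wa,SW} and quiver Hecke superalgebras \cite{KKT}. Khongsap and Wang asked for a classification of the simple modules of their algebras \cite[Section 1.4]{KW}, in analogy with Lusztig's for graded Hecke algebras \cite{Lu}. To our knowledge this has remained open. The closest earlier work is \cite{Ch}, where the central character of a module is recovered from its Dirac cohomology, and one Steinberg type module is constructed in each rank for a special value of $N$. One obstacle is that conjugation by the Clifford generator $c_i$ changes the sign of the polynomial generator $x_i$. The weights of every module are therefore stable under all sign changes, and the Langlands classification has no evident analogue.

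We solve the problem in type $B_n$. Let $\kk\neq0$ and $\kk'$ be the parameters of the long and short roots, and put $\mu=\kk'/(\sqrt2\,\kk)$. Our main result (Theorem \ref{thm main}) is a bijection between the irreducible supermodules, up to parity, and the sequences $(P_1,P_2,\ldots)$ of even monic polynomials such that
\[
\sum_j\deg P_j=2n,\qquad P_{j+1}(z)\ \big|\ (z-\mu+j-\hf)\,P_j(z-1)\quad(j\ge1).
\]
There is no restriction on $\mu$, on $N$ or on the central character. The product of the $P_j$ is the central character of the module, and their degrees give its highest $\Seg(W)$-type.

The answer differs from the one for graded Hecke algebras. The modules with a given central character are counted by multisegments, as in Zelevinsky's theory \cite{Ze}, but only segments of odd length occur, and one must add a partition placed at the point $\mu$ (Corollary \ref{cor count}). In particular, outside a set of codimension two, a central character carries only one irreducible supermodule. The classification does not depend on $N$. For type $D_n$ we classify the irreducible supermodules up to the diagram automorphism, in terms of an involution which we show to be trivial outside codimension two (Corollary \ref{cor D}). We do not compute this involution on the remaining locus, nor decide which modules the diagram automorphism fixes. We also do not compute irreducible characters.

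The proof rests on a highest weight theory, modelled on Vogan's lowest $K$-types \cite{Vo} and on Drinfeld polynomials \cite{Dr}. It uses a copy of $S_n$ in $\Seg(W)$ which does not lie in $W$. If $m$ is maximal such that a module has $S_m$-invariant vectors, then these vectors form a module for the algebra of rank $n-m$ with parameter $\mu-1$. Iteration produces the $P_j$, and a trace argument shows that they determine the module. We next realize a Zariski dense set of the sequences above, for large integers $\mu$, by a functor from representations of the queer Lie superalgebra. The set of highest weights is closed as $\mu$ varies, so all the sequences occur. Finally, the divisibility conditions reduce by induction to two equations. We find their leading terms in the associated graded algebra, and the modules already constructed determine the lower terms.

Section \ref{s prelim} contains facts on supermodules and skew polynomials. Section \ref{s alg} defines highest weights and states the classification. Its three parts, uniqueness, existence and necessity of the divisibility conditions, are proved in Sections \ref{s unique}, \ref{s exist} and \ref{s nec}. Section \ref{s cons} gives the consequences.

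\section{Preliminaries}\label{s prelim}

\subsection{Superalgebras and supermodules}\label{ss super}

Tensor products follow the sign rule, and $\{a,b\}=ab+ba$. We write $\Cl(\gamma_1,\ldots,\gamma_n)$ for the Clifford algebra on odd generators with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. Two supermodules are \emph{equivalent} if they are isomorphic up to a change of parity. Let $\Irr A$ be the set of equivalence classes of finite-dimensional irreducible $A$-supermodules.

We use two standard facts (see \cite[Section 12.2]{Kl} and \cite[Section 2.3]{Ch}). Two irreducible supermodules are equivalent if and only if they have a common composition factor as ungraded modules. If $C$ is a Clifford algebra as above, then an irreducible $A\otimes C$-supermodule restricts to a sum of equivalent irreducible $A$-supermodules, and this gives a bijection $\Irr(A\otimes C)\to\Irr A$.

\begin{lemma}\label{lem char}
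Let $\e\in A$ be an even idempotent, and let $L_1,L_2\in\Irr A$ with $\e L_i\neq0$. If the traces of $\e L_1$ and $\e L_2$ are proportional on the even part of $\e A\e$, then $L_1$ and $L_2$ are equivalent.
\end{lemma}

\begin{proof}
Odd elements have trace zero, so the ungraded modules $\e L_1$ and $\e L_2$ have a common composition factor. A simple ungraded $A$-module $Y$ with $\e Y\ne0$ is determined by $\e Y$. Hence $L_1$ and $L_2$ have a common ungraded composition factor.
\end{proof}

\subsection{Notation for symmetrizers}

For $E\subseteq\{1,\ldots,n\}$ let $S_E\subseteq S_n$ be the group of permutations of $E$, and let $\e_E=|S_E|^{-1}\sum_{w\in S_E}w$. Put $\e_m=\e_{\{1,\ldots,m\}}$ and $\e_{n+1}=0$. A partition $\lambda$ of $n$ cuts $\{1,\ldots,n\}$ into consecutive intervals $E_1,E_2,\ldots$ of lengths $\lambda_1,\lambda_2,\ldots$. Put $S_\lambda=\prod_jS_{E_j}$ and $\e_\lambda=\prod_j\e_{E_j}$. We write $\lambda^-=(\lambda_2,\lambda_3,\ldots)$.

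Partitions are ordered lexicographically. In any algebra containing $\C[S_n]$, let $I_\lambda$ be the two-sided ideal generated by the $\e_\kappa$ with $\kappa>\lambda$. A module is \emph{$\lambda$-bounded} if $I_\lambda$ annihilates it. For $m=\lambda_1$ we have
\begin{equation}\label{eq ideal}
\e_{m+1}\in I_\lambda,\qquad \e_m\e_\kappa\in I_\lambda\quad\text{for all }\kappa>\lambda^-,
\end{equation}
where $\kappa$ is a partition of $n-m$ and $\e_\kappa$ is formed on the last $n-m$ letters.

\subsection{Skew polynomials}

Let $R$ be the graded algebra generated by odd elements $y_1,\ldots,y_n$ of degree one, with $y_iy_j=-y_jy_i$ for $i\ne j$. The group $S_n$ permutes the generators, and we put $\bar A=R\rtimes S_n$. Let $R_E$ be the subalgebra generated by the $y_i$ with $i\in E$. Put $\Lambda_E=R_E^{S_E}$ and $p^E_k=\sum_{i\in E}y_i^k$. Part (1) of the next lemma is known; see \cite{KKZ}.

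\begin{lemma}\label{lem inv}
\begin{enumerate}
\item The $p_k^E$ generate $\Lambda_E$. They are central for even $k$, and $\{p^E_k,p^E_l\}=2p^E_{k+l}$ for odd $k,l$.
\item For any subsets $E$ and $E'$, we have $R^{S_{E\cap E'}}=R^{S_E}R^{S_{E'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\Lambda_E$ is spanned by the sums $\sum y_{i_1}^{k_1}\cdots y_{i_s}^{k_s}$ over distinct indices in $E$. Such a sum differs from $p^E_{k_1}\cdots p^E_{k_s}$ by sums of the same kind with smaller $s$. The relations are immediate.

(2) We have $p_k^E=p_k^{E\cap E'}+p_k^{E\setminus E'}$. A word in the $p_k^{E\cap E'}$ therefore differs from the same word in the $p_k^E$ by terms in $\Lambda_{E\cap E'}R_{E\setminus E'}$ whose first factor has smaller degree. By induction $\Lambda_{E\cap E'}R_{E\setminus E'}=\Lambda_ER_{E\setminus E'}$. Multiply on the left by $R_{E^c}$, where $E^c$ is the complement of $E$. The left side becomes $R^{S_{E\cap E'}}$, while $R_{E^c}\Lambda_E=R^{S_E}$ and $R_{E\setminus E'}\subseteq R^{S_{E'}}$. The reverse inclusion is clear.
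\end{proof}

\begin{lemma}\label{lem triangular}
Let $S'$ be the group of permutations of $\{m+1,\ldots,n\}$.
\begin{enumerate}
\item $\e_m\bar A\e_m\subseteq R^{S_m}\C[S']\e_m+\bar A\e_{m+1}\bar A$.
\item $\e_\lambda\bar A\e_\lambda\subseteq R^{S_\lambda}\e_\lambda+I_\lambda$ for every partition $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\{1,\ldots,m\}$ and $d(w)=|wE\setminus E|$. We show by induction on $d(w)$ that $\e_ERw\e_E$ lies in the right side of (1). This is clear if $d(w)=0$. Otherwise put $E'=wE$ and $T=E\cup E'$. Then $\e_ERw\e_E=\e_ER^{S_{E\cap E'}}\e_{E'}w$. By Lemma \ref{lem inv}(2), this space is spanned by the elements
\[
g\,\e_E\e_{E'}\,h\,w\qquad(g\in R^{S_E},\ h\in R^{S_{E'}}).
\]
An element $x\in S_T$ belongs to $S_ES_{E'}$ exactly when $xE'\supseteq T\setminus E$. Every other $x\in S_T$ satisfies $d(xw)<d(w)$. Thus $\e_E\e_{E'}$ is a linear combination of $\e_T$ and of elements $x$ with $d(xw)<d(w)$. Since $|T|>m$, we have $\e_T\in\bar A\e_{m+1}\bar A$. Substituting, and multiplying by $\e_E$ on both sides, completes the induction.

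For (2), take $m=\lambda_1$ in (1) and multiply on both sides by $\e_{\lambda^-}\in\C[S']$. Now apply induction on $n$ to $R_{E^c}\rtimes S'$, and use \eqref{eq ideal}.
\end{proof}

The following relations will be used only in Section \ref{s nec}. Let $\lambda=(m,m')$ with $m\ge m'\ge1$, and put $r=m-m'$. For commuting variables $u_1,\ldots,u_n$ set
\[
G_1(v)=\prod_{i\le m}(v-u_i),\qquad G_2(v)=\prod_{i>m}(v-u_i).
\]
Let $\rho_0(u)$ and $\rho_1(u)$ be the coefficients of $v^{-1}$ in the expansions of $G_1/G_2$ and $vG_1'/G_2$ at infinity. Both are homogeneous $S_\lambda$-invariant polynomials of degree $r+1$.

\begin{lemma}\label{lem garland}
For $k=0,1$, the element $\rho_k(y_1^2,\ldots,y_n^2)\e_\lambda$ of $\bar A$ lies in $I_\lambda$.
\end{lemma}

\begin{proof}
First let $M$ be any module for $\C[\tau_1,\ldots,\tau_n]\rtimes S_n$ with $\e_{m+1}M=0$. The current algebra $\mathfrak{sl}_2[t]$ acts on $(M\otimes(\C^2)^{\otimes n})^{S_n}$ by $x\otimes t^k\mapsto\sum_i\tau_i^k\otimes x^{(i)}$. The space of weight $2a-n$ is $M^{S_a\times S_{n-a}}$, and it vanishes if $|2a-n|>r$. Let $x^+,x^0,x^-$ be the standard basis of $\mathfrak{sl}_2$. A vector $w$ of weight $r$ is killed by $x^+\otimes\C[t]$ and by $(x^-)^{r+1}$. Garland's identity (\cite{Gar}, in the form \cite[Lemma 1.3]{CP}) says that $(x^+\otimes t)^{r+1}(x^-)^{r+1}w$ is a nonzero multiple of the coefficient of $\zeta^{r+1}$ in
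\[
\exp\Big(-\sum_{k\ge1}\frac{x^0\otimes t^k}{k}\zeta^k\Big)w=\frac{\prod_{i\le m}(1-\tau_i\zeta)}{\prod_{i>m}(1-\tau_i\zeta)}\,w .
\]
Hence $\rho_0(\tau)$ annihilates $\e_\lambda M$.

Now take $M=(\bar A/I_\lambda)[\epsilon]/(\epsilon^2)$, with $\epsilon$ central, and $\tau_i=y_i^2+\epsilon y_i$. These elements commute, because the $y_i^2$ are central. Comparing coefficients of $\epsilon$, we find that $\e_\lambda(\bar A/I_\lambda)$ is annihilated by $\rho_0(y^2)$ and by $\theta=\sum_iy_i(\partial_i\rho_0)(y^2)$. This space is stable under $p=y_1+\cdots+y_m$, so it is also annihilated by
\[
\{p,\theta\}=2\sum_{i\le m}y_i^2(\partial_i\rho_0)(y^2)=2(m\rho_0-\rho_1)(y^2).
\]
The last equality follows from $\sum_{i\le m}u_i\partial_iG_1=mG_1-vG_1'$.
\end{proof}

\section{Highest weights for type $B_n$}\label{s alg}

\subsection{The algebra $\HH$ and its spin form}

Let $W$ be the group of signed permutations of $\{1,\ldots,n\}$. Its simple reflections are $s_i=(i,i+1)$ for $i<n$ and the sign change $s_n$ of the last letter. Fix $\kk,\kk',N\in\C$ with $\kk\neq0$.

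\begin{definition}[{\cite{KW}, \cite[Section 4.2]{Ch}}]
The degenerate affine Hecke-Clifford algebra $\HH$ of type $B_n$ is generated by $\C[W]$ and $x_1,\ldots,x_n$, which are even, and by odd elements $c_1,\ldots,c_n$. With $c_{-i}=-c_i$ and $i\ne j$, the relations are
\begin{gather*}
c_i^2=-1,\quad c_ic_j=-c_jc_i,\quad wc_i=c_{w(i)}w,\quad x_ic_i=-c_ix_i,\quad x_ic_j=c_jx_i,\\
s_ix_i-x_{i+1}s_i=\kk(-1+c_ic_{i+1})\quad(i<n),\qquad s_nx_n+x_ns_n=-\sqrt2\,\kk',\\
s_ix_j=x_js_i\quad(j\ne i,i+1),\qquad x_ix_j-x_jx_i=Nc_jc_i .
\end{gather*}
The subalgebra generated by $W$ and the $c_i$ is $\Seg(W)$. The algebra of \cite{KW} is the case $N=0$.
\end{definition}

Put $\mu=\kk'/(\sqrt2\,\kk)$ and $\nu=N/\kk^2$. Reversing the order of the indices, define
\[
b_i=-\kk^{-1}x_{n+1-i}c_{n+1-i},\qquad t_0=s_nc_n,\qquad t_i=\tfrac1{\sqrt2}s_{n-i}(c_{n-i}-c_{n-i+1})\quad(0<i<n).
\]
These odd elements anticommute with every $c_j$. The remaining relations of $\HH$ become the following, where $i\ge1$ unless stated otherwise:
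\begin{gather}
\begin{gathered}
t_0^2=t_i^2=1,\quad (t_it_{i+1})^3=1,\quad (t_0t_1)^4=-1,\\
\{t_i,t_j\}=0\quad(i,j\geq 0,\ |i-j|>1),
\end{gathered}\label{eq tt}\\
t_ib_i+b_{i+1}t_i=\sqrt2,\quad \{t_i,b_j\}=0\ \ (j\ne i,i+1),\quad\{t_0,b_j\}=2\mu\delta_{1j},\label{eq tb}\\
\{b_i,b_j\}=\nu\quad(i\ne j).\label{eq bb}
\end{gather}
Let $\cH_n=\cH_n(\mu)=\cH_n(\mu,\nu)$ be the superalgebra with this presentation, and let $\cH_0=\C$. Then $\HH$ is the tensor product of $\cH_n$ with the Clifford algebra on the $c_i$. For $N=0$ this is the isomorphism of \cite[Section 4]{KW}. The one relation involving $N$ is translated by $\{x_ic_i,x_jc_j\}=(x_ix_j-x_jx_i)c_ic_j$. By Section \ref{ss super} we may identify $\Irr\HH$ with $\Irr\cH_n$. Set
\[
u_i=b_i^2-\tfrac\nu2+\tfrac14=\kk^{-2}\big(x_{n+1-i}^2-\tfrac N2\big)+\tfrac14 .
\]

\begin{lemma}\label{lem basic}
\begin{enumerate}
\item The $u_i$ commute, the algebra $Z$ of symmetric polynomials in them is central, and $\cH_n$ is a finitely generated $Z$-module.
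\item If $2c^2=\nu'-\nu$, then $t_i\mapsto t_i$, $b_i\mapsto b_i+c\gamma_0$ defines a homomorphism $\cH_n(\mu,\nu')\to\cH_n(\mu,\nu)\otimes\Cl(\gamma_0)$. It sends $u_i$ to $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\{a,b_i\}$ is a scalar, then $a$ commutes with $u_i$. For $i\ge1$, \eqref{eq tb} gives
\[
t_iu_i-u_{i+1}t_i=\sqrt2(b_i-b_{i+1})=u_it_i-t_iu_{i+1}.
\]
So $t_i$ commutes with $u_i+u_{i+1}$ and $u_iu_{i+1}$. The relations show that $\cH_n$ is a finitely generated left $\C[u_1,\ldots,u_n]$-module, and (1) follows. Part (2) is immediate from the relations.
\end{proof}

Every irreducible supermodule is therefore finite-dimensional. The coefficients of $\prod_i(z^2-u_i)$ act on it by scalars. We call the resulting even monic polynomial $\chi(z)$ its \emph{central character}.

\subsection{A second presentation}

\begin{proposition}\label{prop pres}
The superalgebra $\cH_n$ is generated by an even copy of $\C[S_n]$, with transpositions $\sigma_{ij}$, by $\Cl(\gamma_1,\ldots,\gamma_n)$, and by odd elements $y_1,\ldots,y_n$. The defining relations say that the $\gamma_i$ commute with $S_n$ and anticommute with all $y_j$, and that
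\begin{equation}\label{eq yy}
wy_iw^{-1}=y_{w(i)},\qquad \{y_i,y_j\}=\nu-\sigma_{ij}(K_i+K_j)\quad(i\neq j),
\end{equation}
where $K_i=\mu+\sum_{l\ne i}\sigma_{il}$. The two sets of generators are related by
\begin{equation}\label{eq dict}
t_0=\gamma_1,\qquad t_i=\tfrac1{\sqrt2}\sigma_{i,i+1}(\gamma_{i+1}-\gamma_i),\qquad
b_j=y_j+\mu\gamma_j+\sum_{i\ne j}\gamma_{\max(i,j)}\sigma_{ij}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal K=\C[S_n]\otimes\Cl(\gamma_1,\ldots,\gamma_n)$. The elements $t_i\in\mathcal K$ given by \eqref{eq dict} satisfy \eqref{eq tt}. For $i\ge1$, conjugation by $t_i$ acts on an odd element of $\mathcal K$ by interchanging the indices $i,i+1$ and changing the sign. In particular the $t_i$ generate $\mathcal K$. The algebra presented by \eqref{eq tt} has dimension at most $2^nn!$, so it is $\mathcal K$.

Put $g_j=\mu\gamma_j+\sum_{i\ne j}\gamma_{\max(i,j)}\sigma_{ij}$. Interchanging $i$ and $i+1$ takes $g_i$ to $g_{i+1}-\sqrt2\,t_i$ and fixes $g_j$ for $j\ne i,i+1$. Also $\{\gamma_1,g_j\}=2\mu\delta_{1j}$. Thus the $g_j$ satisfy \eqref{eq tb}. It follows that the $b_j$ satisfy \eqref{eq tb} if and only if the elements $y_j=b_j-g_j$ anticommute with all $\gamma_i$ and are permuted by $S_n$.

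Assume this, and let $i<j$. Then $\{y_i,g_j\}=\gamma_j(y_j-y_i)\sigma_{ij}=-\{y_j,g_i\}$. Write $g_i=\sum_a\gamma_ag_{ia}$ with $g_{ia}\in\C[S_n]$. Thus $g_{ia}=0$ for $a<i$, $g_{ii}=\mu+\sum_{l<i}\sigma_{li}$, and $g_{ia}=\sigma_{ia}$ for $a>i$. We have
\[
\{g_i,g_j\}=\sum_a\{g_{ia},g_{ja}\}+\sum_{a<a'}\gamma_a\gamma_{a'}\big([g_{ia},g_{ja'}]-[g_{ia'},g_{ja}]\big).
\]
In the second sum both commutators vanish unless $a=j$, and then their difference is $[\sigma_{ij},\sigma_{ja'}+\sigma_{ia'}]=0$. The first sum is
\[
2+2\mu\sigma_{ij}+\sum_{l\ne i,j}\big((i\,j\,l)+(j\,i\,l)\big)=\sigma_{ij}(K_i+K_j).
\]
So \eqref{eq bb} is equivalent to the second relation in \eqref{eq yy}.
\end{proof}

From now on $S_n$ denotes this subgroup of $\cH_n^\times$.

\begin{remark}
The description of the finite part $\mathcal K$ is known; see \cite{St,KW2}. It labels the irreducible $\Seg(W)$-supermodules by partitions of $n$. The $y_i$ are multiples of the Drinfeld type generators of \cite{Ch} (see Section \ref{ss dirac}). Together with $S_n$ they generate a quantum Drinfeld Hecke algebra in the sense of \cite{LS,NW}.
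\end{remark}

\subsection{Statement of the classification}

For a partition $\lambda$ of $n$ let $\cO_\lambda=\C[u_1,\ldots,u_n]^{S_\lambda}$. It is freely generated by the non-leading coefficients of the polynomials
\[
\mathbf P_j(z)=\prod_{i\in E_j}(z^2-u_i).
\]
We identify a character of $\cO_\lambda$ with a sequence $P=(P_1,P_2,\ldots)$ of even monic polynomials with $\deg P_j=2\lambda_j$, and we call $\lambda$ the \emph{shape} of $P$.

\begin{lemma}\label{lem row}
Let $M$ be an $\cH_n(\mu)$-supermodule.
\begin{enumerate}
\item If $\e_{m+1}M=0$, then the elements $y_j,\gamma_j,\sigma_{ij}$ with $i,j>m$ make $\e_mM$ an $\cH_{n-m}(\mu-1)$-supermodule. The generators $b_1,\ldots,b_{n-m}$ of that algebra act as $b_{m+1},\ldots,b_n$.
\item If $M$ is $\lambda$-bounded, then $\e_{\lambda_1}M$ is $\lambda^-$-bounded and $\e_\lambda M$ is stable under $\cO_\lambda$.
\end{enumerate}
\end{lemma}

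\begin{proof}
For $j>m$, the element $(1+\sum_{i\le m}\sigma_{ij})\e_m$ is conjugate to $(m+1)\e_{m+1}$. So $\sum_{i\le m}\sigma_{ij}$ acts on $\e_mM$ by $-1$. Substituting this in \eqref{eq yy} and \eqref{eq dict} proves (1). The first assertion of (2) follows from \eqref{eq ideal}. The second follows by induction on $n$, since $\cO_\lambda$ is generated by $Z$ and by $\cO_{\lambda^-}$ in the last $n-\lambda_1$ variables.
\end{proof}

\begin{definition}
A sequence $P=(P_1,P_2,\ldots)$ of even monic polynomials, almost all equal to $1$, is \emph{$\mu$-admissible} if
\begin{equation}\label{eq adm}
P_{j+1}(z)\ \text{ divides }\ (z-\mu+j-\hf)\,P_j(z-1)\qquad\text{for all }j\ge1 .
\end{equation}
\end{definition}

The degrees in an admissible sequence are weakly decreasing, so it has a shape.

\begin{theorem}\label{thm main}
Let $\kk\ne0$, and let $\kk'$ and $N$ be arbitrary.
\begin{enumerate}
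\item Let $L$ be an irreducible supermodule for $\HH$ or $\cH_n$, and let $\lambda$ be the largest partition with $\e_\lambda L\neq0$. Then $\cO_\lambda$ has exactly one generalized eigenvalue $P(L)$ on $\e_\lambda L$.
\item The map $L\mapsto P(L)$ is a bijection from $\Irr\HH=\Irr\cH_n$ onto the set of $\mu$-admissible sequences with $\sum_j\deg P_j=2n$.
\end{enumerate}
\end{theorem}

We call $P(L)$ the \emph{highest weight} of $L$, and write $L(P)$ for the module of highest weight $P$. Its central character is $\prod_jP_j$. By Young's rule, the shape of $P$ labels the largest $\Seg(W)$-type in $L(P)$. The proof of the theorem is completed at the end of Section \ref{s nec}.

\begin{notation}
For $a\in\C$ we write $\ang a=z^2-a^2$.
\end{notation}

\begin{example}
Every sequence with one term is admissible. For $n=2$ the only other admissible sequence is $(\ang{\mu+\hf},\ang{\mu-\hf})$. For $n=3$ the others are
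\[
(\ang{a-1}\ang{a+1},\ang a),\qquad(\ang{\mu+\hf}\ang a,\ang{\mu-\hf}),\qquad(\ang{\mu+\hf},\ang{\mu-\hf},\ang{\mu-\tfrac32}),
\]
with $a\in\C$ arbitrary.
\end{example}

\section{The highest weight determines the module}\label{s unique}

Let $F_d\subset\cH_n$ be the span of the words in the generators of Proposition \ref{prop pres} that contain at most $d$ letters $y_i$. The associated graded algebra is a quotient of $\bar\cH=\bar A\otimes\Cl(\gamma_1,\ldots,\gamma_n)$, and $u_i$ has symbol $y_i^2$.

\subsection{Removing the first row}

\begin{proposition}\label{prop isotypic}
Let $L\in\Irr\cH_n(\mu)$, and let $m$ be maximal with $\e_mL\ne0$. Then all composition factors of the $\cH_{n-m}(\mu-1)$-supermodule $\e_mL$ are equivalent.
\end{proposition}

\begin{proof}
Let $Y\subseteq\e_mL$ be an irreducible submodule, and put $Y_d=\e_mF_dY$. Since $L$ is irreducible, $Y_d=\e_mL$ for large $d$. Put $p_k=\sum_{i\le m}y_i^k\in\cH_n$. By Lemmas \ref{lem inv}(1) and \ref{lem triangular}(1), $Y_d$ is the sum of $Y_{d-1}$ and the spaces $gY$, where
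\[
g=p_{k_1}\cdots p_{k_s}\gamma_{i_1}\cdots\gamma_{i_t},\qquad k_1+\cdots+k_s=d,\quad i_1,\ldots,i_t\le m .
\]
Such an element $g$ commutes with $S_m$, and it supercommutes with $\sigma_{ij}$ and $\gamma_j$ for $i,j>m$. Its supercommutator with $y_j$, for $j>m$, lies in $F_{d-1}$ and commutes with $S_m$, so it maps $Y$ into $Y_{d-1}$. Hence each $Y_d$ is a submodule, and $Y_d/Y_{d-1}$ is a sum of modules equivalent to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
We have $m=\lambda_1$, and $\lambda^-$ is the largest partition with $\e_{\lambda^-}Y\ne0$. By induction on $n$, each $\mathbf P_j$ with $j\ge2$ has a single generalized eigenvalue on $\e_\lambda L$. The same holds for $\mathbf P_1$, since $\prod_j\mathbf P_j$ acts by the central character.
\end{proof}

The proof gives two further facts. First, $(P_2,P_3,\ldots)$ is the highest weight of $Y$. Second, $\prod_{i>m}(z^2-u_i)$ has a single generalized eigenvalue on $\e_mL$, so $P_1$ is the only generalized eigenvalue of $\mathbf P_1$ on all of $\e_mL$.

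\subsection{Traces on the highest weight space}

In $\cO_\lambda$, degree means the total degree in the $u_i$.

\begin{proposition}\label{prop trace}
For every even element $a\in\e_\lambda F_d\e_\lambda$ there is $f\in\cO_\lambda$ of degree at most $d/2$ such that
\[
\tr(a,\e_\lambda M)=\tr(f,\e_\lambda M)
\]
for all finite-dimensional $\lambda$-bounded supermodules $M$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem inv}(1) and \ref{lem triangular}(2), the even part of $\e_\lambda\bar\cH\e_\lambda$ is spanned modulo $I_\lambda$ by the elements
\[
f(y^2)\,\theta_1\cdots\theta_s\,\e_\lambda\qquad(s\text{ even}).
\]
Here $f\in\cO_\lambda$ is homogeneous, and each $\theta_i$ is one of the $\gamma_l$ or an odd power sum $p_k^{E_j}$. The anticommutators of the $\theta_i$ are $S_\lambda$-invariant polynomials in the central elements $y_l^2$. So for $s>0$ the ordinary commutator $[\theta_1,f\theta_2\cdots\theta_s]$ equals $2f\theta_1\cdots\theta_s$ plus terms of the same form with $s-2$ odd factors.

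Consequently an even element of degree $d$ in $\e_\lambda\bar\cH\e_\lambda$ is a sum of an element of $I_\lambda$, of commutators in $\e_\lambda\bar\cH\e_\lambda$, and of an element $f(y^2)\e_\lambda$, all homogeneous of degree $d$. Lift this expression for the symbol of $a$. Modulo $I_\lambda$ and commutators in $\e_\lambda\cH_n\e_\lambda$, the difference $a-\e_\lambda f(u)\e_\lambda$ is then an even element of $\e_\lambda F_{d-1}\e_\lambda$. Induction on $d$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor inj}
The map $L\mapsto P(L)$ is injective on $\Irr\cH_n$.
\end{corollary}

\begin{proof}
In the notation of Proposition \ref{prop trace}, $\tr(a,\e_\lambda L)=f(P(L))\dim\e_\lambda L$. Apply Lemma \ref{lem char}.
\end{proof}

\subsection{The set of highest weights is closed}

Let $X_\lambda$ be the set of pairs $(\mu,P)$ such that $P$ has shape $\lambda$ and is the highest weight of an irreducible $\cH_n(\mu,\nu)$-supermodule. Passing to composition factors shows that $(\mu,P)\in X_\lambda$ if and only if $P$ is an eigenvalue of $\cO_\lambda$ on $\e_\lambda M$ for some finite-dimensional $\lambda$-bounded $\cH_n(\mu,\nu)$-supermodule $M$.

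\begin{proposition}\label{prop closed}
The set $X_\lambda$ is independent of $\nu$ and Zariski closed in $\C\times\operatorname{Spec}\cO_\lambda$.
\end{proposition}

\begin{proof}
The first assertion follows by applying Lemma \ref{lem basic}(2) to $M\otimes\Cl(\gamma_0)$.

For the second, regard $\mu$ as a central indeterminate. Lemmas \ref{lem basic} and \ref{lem row} remain valid. Let $U=\cH_n/I_\lambda$. Then $\e_\lambda U$ is a finitely generated $\cO_\lambda[\mu]$-module, so its support is closed. Every irreducible $\lambda$-bounded supermodule is equivalent to a quotient of $U$, so the support contains $X_\lambda$. Conversely, let $\mathfrak m$ be a maximal ideal in the support, and put $\mathfrak n=\mathfrak m\cap Z[\mu]$. The supermodule $M=U/\mathfrak nU$ is finite-dimensional and $\lambda$-bounded, and $\e_\lambda M$ surjects onto $\e_\lambda U/\mathfrak m\e_\lambda U\ne0$. Hence $\mathfrak m\in X_\lambda$.
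\end{proof}

\section{Construction of modules}\label{s exist}

In this section we show that every admissible sequence is a highest weight. By Proposition \ref{prop closed} we may take $\nu=0$.

\subsection{A functor from $\mathfrak q(d)$-modules}

The construction below follows the pattern of \cite{AS,EFM,CT} for graded Hecke algebras and of \cite{HKS} for type $A_{n-1}$. We apply it to the pair $\mathfrak q(d)\supset\mathfrak{gl}_d$.

The Lie superalgebra $\mathfrak q(d)$ has even part $\mathfrak{gl}_d$, with basis $e_{ab}$, and an odd basis $f_{ab}$ satisfying
\[
[e_{ab},f_{pq}]=\delta_{bp}f_{aq}-\delta_{qa}f_{pb},\qquad\{f_{ab},f_{pq}\}=\delta_{bp}e_{aq}+\delta_{qa}e_{pb}.
\]
Let $V=\C^d$ be purely even, with basis $v_1,\ldots,v_d$ and matrix units $E_{ab}$. For a $\mathfrak q(d)$-supermodule $M$, let
\[
\cF_n(M)\subseteq M\otimes V^{\otimes n}\otimes\Cl(\gamma_1,\ldots,\gamma_n)
\]
be the subspace on which the diagonal $\mathfrak{gl}_d$ acts by $\mu+d$ times the trace.

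\begin{lemma}\label{lem functor}
The $\gamma_i$ and the operators
\[
y_i=\sum_{a,b}f_{ab}E^{(i)}_{ba},\qquad\sigma_{ij}=-\sum_{a,b}E_{ab}^{(i)}E_{ba}^{(j)}
\]
make $\cF_n(M)$ an $\cH_n(\mu,0)$-supermodule.
\end{lemma}

\begin{proof}
These operators commute with $\mathfrak{gl}_d$, and only the second relation in \eqref{eq yy} needs checking. Put $\Omega_i=\sum e_{ab}E^{(i)}_{ba}$. The bracket of the $f_{ab}$ gives $\{y_i,y_j\}=-\sigma_{ij}(\Omega_i+\Omega_j)$. On $\cF_n(M)$ we have $e_{ab}=(\mu+d)\delta_{ab}-\sum_lE^{(l)}_{ab}$. Hence $\Omega_i=\mu+\sum_{l\ne i}\sigma_{il}=K_i$ there.
\end{proof}

Let $M^+=M\otimes V\otimes\Cl(\gamma)$, with $\mathfrak q(d)$ acting by $e^+_{ab}=e_{ab}+E_{ab}$ and $f^+_{ab}=f_{ab}-\gamma E_{ab}$. This is the tensor product of $M$ with the natural module. The odd operator
\[
\omega=\sum_{a,b}(f_{ab}+\gamma e_{ab})E_{ba}
\]
supercommutes with $\mathfrak q(d)$, as one checks from the brackets above. Take $V$ to be the $n$-th tensor factor and $\gamma=\gamma_n$. Then $\cF_n(M)=\cF_{n-1}(M^+)$ as vector spaces, and the operator $y_i$ of the right side is $y_i+\gamma_n\sigma_{in}$. By \eqref{eq dict},
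\begin{equation}\label{eq branch}
\cF_n(M)=\cF_{n-1}(M^+)\ \text{ as $\cH_{n-1}$-supermodules},\qquad b_n=y_n+\gamma_nK_n=\omega .
\end{equation}
Here and below, $\cH_k(\mu)$ maps to $\cH_n(\mu)$ for $k\le n$ by $t_i\mapsto t_i$, $b_i\mapsto b_i$. This map respects the $\sigma_{ij}$, $\gamma_i$ and $u_i$, but not the $y_i$.

We recall Sergeev's theorem (\cite{Se}, \cite[Section 3.4]{CW}). The tensor powers of the natural module are semisimple. Their constituents are the irreducible modules $M(\xi)$ whose highest weight $\xi$ is a strict partition with at most $d$ parts. The character of $M(\xi)$ is a positive multiple of the Schur $P$-polynomial of $\xi$. If $\xi$ has exactly $d$ parts, this polynomial is $s_\delta s_{\xi-\delta}$, where $\delta=(d-1,\ldots,1,0)$ \cite[III.8]{Ma}. The next computation is of the kind made in \cite{HKS}.

\begin{lemma}\label{lem omega}
Each constituent of $M(\xi)^+$ is equivalent to some $M(\xi+\epsilon_a)$, where $\epsilon_a$ is the weight of $v_a$. The operator $\omega^2$ acts on it by $\xi_a(\xi_a+1)$.
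\end{lemma}

\begin{proof}
Let $Y$ be the tensor product of the $\xi$-weight space of $M(\xi)$ with $\Cl(\gamma)$. Let $M^+_a$ be the submodule generated by the spaces $Y\otimes v_b$ with $b\le a$. Then $M_d^+=M(\xi)^+$, and $M^+_a/M^+_{a-1}$ is generated by highest weight vectors of weight $\xi+\epsilon_a$. By semisimplicity, these quotients are the isotypic components. For $x\in Y$ we have
\[
\omega(x\otimes v_a)=\sum_{b\le a}(f_{ab}+\gamma e_{ab})x\otimes v_b .
\]
The term with $b<a$ equals $f^+_{ab}(x\otimes v_b)+e^+_{ab}(\gamma x\otimes v_b)$, so it lies in $M^+_{a-1}$. Thus $\omega$ acts on the generators of $M^+_a/M^+_{a-1}$ as $f_{aa}+\xi_a\gamma$, whose square is $\xi_a+\xi_a^2$.
\end{proof}

\subsection{The modules $M_\ell$}

Let $\ell=(\ell_1,\ldots,\ell_d)$ be a sequence of integers with
\begin{equation}\label{eq ell}
\ell_i\ge0,\qquad\ell_{i+1}\le\ell_i+1,\qquad\textstyle\sum_i\ell_i=n .
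\end{equation}
Define $P^\ell$ by
\[
P_j^\ell=\prod_{i:\ \ell_i\ge j}\ang{\mu+2i-j-\hf}.
\]
Its shape $\lambda$ is given by $\lambda_j=|\{i:\ell_i\ge j\}|$.

\begin{proposition}\label{prop ell}
If $\mu\ge n$ is an integer, then $(\mu,P^\ell)\in X_\lambda$.
\end{proposition}

\begin{proof}
Put $\xi_{d+1-i}=\mu+2i-1-\ell_i$. This is a strict partition with $d$ parts. Let $M_\ell=\cF_n(M(\xi))$.

Write $V_\alpha$ for the irreducible $\mathfrak{gl}_d$-module of highest weight $\alpha$. Over $\mathfrak{gl}_d$, the module $M(\xi)$ is a multiple of $V_\delta\otimes V_{\xi-\delta}$. Moreover $V_\delta^*\otimes\det^{\mu+d}=V_\eta$, where $\eta=\delta+(\mu+1,\ldots,\mu+1)$. Since $\sigma_{ij}$ is minus the flip, $\e_\kappa M_\ell\ne0$ if and only if $V_\eta$ occurs in
\[
V_{\xi-\delta}\otimes\textstyle\bigwedge^{\kappa_1}V\otimes\bigwedge^{\kappa_2}V\otimes\cdots .
\]
By Pieri's rule, this means that $\eta/(\xi-\delta)$ can be built from successive vertical strips of sizes $\kappa_1,\kappa_2,\ldots$. The rows of this skew diagram have lengths $\ell_i$. So the first $j$ strips contain at most $\sum_i\min(\ell_i,j)=\lambda_1+\cdots+\lambda_j$ boxes. Equality holds for all $j$ if the $j$-th strip consists of the $j$-th boxes of the rows. Hence $M_\ell$ is $\lambda$-bounded and $\e_\lambda M_\ell\ne0$. The same computation shows that $\cF_n(M(\xi))=0$ if some $\ell_i$ is negative.

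By \eqref{eq branch} and Lemma \ref{lem omega}, the restriction of $M_\ell$ to $\cH_{n-1}$ is, up to parity, a sum of modules $M_{\ell'}$, where $\ell'$ is obtained by lowering one $\ell_i$ by $1$. On such a summand $u_n$ acts by
\[
(\xi_{d+1-i}+\hf)^2=(\mu+2i-\ell_i-\hf)^2 .
\]
By induction, $\prod_{i\le n}(z^2-u_i)$ acts on $M_\ell$ by $\prod_jP_j^\ell$.

Now let $k=\lambda_1+\cdots+\lambda_j$. The restriction of $M_\ell$ to $\cH_k$ is a sum of modules $M_{\ell'}$ with $\ell'_i\le\ell_i$ and $\sum_i\ell'_i=k$. If $\e_{(\lambda_1,\ldots,\lambda_j)}M_{\ell'}\ne0$, then all $\ell_i'\le j$ by Pieri's rule. This forces $\ell'_i=\min(\ell_i,j)$. Therefore $\mathbf P_1\cdots\mathbf P_j$ acts on $\e_\lambda M_\ell$ by $P^\ell_1\cdots P^\ell_j$ for every $j$.
\end{proof}

\subsection{Density}

Let $\Gamma=\Z_{\ge1}\times\C$. Call a function $f:\Gamma\to\Z_{\ge0}$ \emph{monotone} if
\[
f(j+1,a)\le f(j,a-1)\quad\text{and}\quad f(j+1,a)\le f(j,a+1)\qquad\text{for all }(j,a).
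\]
Call a subset monotone if its indicator function is. These conditions are imposed separately on each of the sets $\Gamma_c=\{(j,a):j+a\in c+2\Z\}$, for $c\in\C/2\Z$. Write $\bar f(j,a)=f(j,-a)$. This reflection takes $\Gamma_c$ to $\Gamma_{-c}$. The points of $\Gamma_{\mu-1/2}$ are
\[
[i,j]=(j,\ \mu+2i-j-\hf)\qquad(i\in\Z,\ j\ge1).
\]
Let $H=\{[i,j]:i\le0\}$, and let $h$ be its indicator function.

\begin{lemma}\label{lem monotone}
Let $\pi(j,a)$ be the order of vanishing of $P_j$ at $a$. Then $P$ is $\mu$-admissible if and only if $f=\pi+h+\bar h$ is monotone.
\end{lemma}

\begin{proof}
We have $\bar h(j,a-1)=\bar h(j+1,a)$. The difference $h(j,a-1)-h(j+1,a)$ is $1$ if $a=\mu-j+\frac12$ and $0$ otherwise. So \eqref{eq adm} is the first inequality for $f$. The second is equivalent to the first, because $\bar f=f$.
\end{proof}

\begin{proposition}\label{prop exist}
If $\mu\in\C$ and $P$ is $\mu$-admissible of shape $\lambda$, then $(\mu,P)\in X_\lambda$.
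\end{proposition}

\begin{proof}
Let $f$ be as in Lemma \ref{lem monotone}. We first write $f=g+\bar g$, where $g$ is monotone and $g-h$ has finite support. If $\Gamma_c\ne\Gamma_{-c}$, put $g=f$ on one of the two sets and $g=0$ on the other. If one of them contains $H$, we put $g=f$ on that one. If $\Gamma_c=\Gamma_{-c}$, then the second coordinate $a$ is an integer and $f(j,0)$ is even. In this case put $g=\lceil f/2\rceil$ for $a\le0$ and $g=\lfloor f/2\rfloor$ for $a\ge0$. The function $g$ is monotone, since each inequality involves two points on the same side of $0$. Only finitely many points of $H$ have $a\geq0$, so $g=h$ outside a finite set.

Along a ray $\{(j+k,a-k):k\ge0\}$, the function $h$ is constant, while $g$ weakly decreases and eventually equals $h$. Thus $g\ge h$. Cutting $g$ into the sets $\{g\ge k\}\cap\Gamma_c$, we write $g-h$ as the sum of the indicator functions of finite sets $\Theta_0,\Theta_1,\ldots,\Theta_s$ with the following properties. The set $\Theta_0$ lies in $\Gamma_{\mu-1/2}\setminus H$, and $\Theta_0\cup H$ is monotone. Each $\Theta_k$ with $k\ge1$ is monotone and lies in a single $\Gamma_c$.

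Consider the polynomial map from $\C^{s+1}$ to $\C\times\operatorname{Spec}\cO_\lambda$ given by
\[
(a_0,\ldots,a_s)\mapsto(\mu+a_0,\ Q),\qquad Q_j=\prod_{k=0}^s\ \prod_{a:\,(j,a)\in\Theta_k}\ang{a+a_k}.
\]
It sends $0$ to $(\mu,P)$. Choose $a_0$ so that $\mu'=\mu+a_0$ is an integer at least $n$. Choose the differences $a_k-a_{k-1}$ so that the translates $\Theta_k+(0,a_k)$ lie in $\Gamma_{\mu'-1/2}$, with real parts so large that these translates are disjoint from each other and from $H+(0,a_0)$. The union of all these sets is monotone. In the coordinates $[i,j]$ for $\mu'$, it is therefore
\[
\{[i,j]:i\le0\}\cup\{[i,j]:1\le i\le d,\ j\le\ell_i\}
\]
for some $d$ and some $\ell$ satisfying \eqref{eq ell}. So $Q=P^\ell$ for the parameter $\mu'$, and $(\mu',Q)\in X_\lambda$ by Proposition \ref{prop ell}. The permitted values of $(a_0,a_1-a_0,\ldots,a_s-a_{s-1})$ contain a product of infinite sets, so they are Zariski dense. By Proposition \ref{prop closed}, the whole image of the map lies in $X_\lambda$.
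\end{proof}

\section{The divisibility relations}\label{s nec}

\subsection{Two equations for two rows}

In this subsection $\mu$ is fixed, $\lambda=(m,m')$ with $m'\geq1$, and $r=m-m'$.

\begin{lemma}\label{lem interp}
An element $f\in\cO_\lambda$ of degree at most $r$ that vanishes on all $\mu$-admissible pairs of shape $\lambda$ is zero.
\end{lemma}

\begin{proof}
For nonnegative integers with $k_0+\cdots+k_r=m'$ and for $a_1,\ldots,a_r\in\C$, the pair
\begin{align*}
P_1&=\prod_{0\le j<k_0}\ang{\mu+\hf+2j}\ \prod_{i=1}^r\ \prod_{0\le j\le k_i}\ang{a_i+2j},\\
P_2&=\prod_{0\le j<k_0}\ang{\mu-\hf+2j}\ \prod_{i=1}^r\ \prod_{0\le j<k_i}\ang{a_i+2j+1}
\end{align*}
is admissible of shape $\lambda$. Suppose $f\neq0$, and let $f_0$ be its top homogeneous part. Scale all the $a_i$ by a common factor and let it tend to infinity. We obtain
\begin{equation}\label{eq grid}
f_0(v_1,\ldots,v_r,w_1,\ldots,w_{m'};\ w_1,\ldots,w_{m'})=0
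\end{equation}
whenever all $w_j$ lie in $\{0,v_1,\ldots,v_r\}$. For generic $v$ this set has $r+1$ elements, and the left side has degree at most $r$ in each $w_j$. Hence \eqref{eq grid} holds identically.

The substitution in \eqref{eq grid} is a graded homomorphism $\cO_\lambda\to\C[v]^{S_r}\otimes\C[w]^{S_{m'}}$. It is surjective, since its image contains all power sums in the $v_i$ and in the $w_j$. As $r\le m$, the two algebras have the same dimension in each degree at most $r$. So the map is injective in these degrees, and $f_0=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop two}
If $(\mu,P)\in X_\lambda$, then the coefficients of $z^{-1}$ and $z^{-2}$ vanish in the expansion at infinity of
\[
\Phi(z)=(z-\mu+\hf)\,P_1(z-1)/P_2(z).
\]
\end{proposition}

\begin{proof}
Regard the two coefficients as elements $\phi_1,\phi_2\in\cO_\lambda$. Give $z$ weight $1$ and $u_i$ weight $2$. With $G_1,G_2$ as in Lemma \ref{lem garland},
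\[
\Phi=\frac{zG_1(z^2)}{G_2(z^2)}+\frac{(\frac12-\mu)G_1(z^2)-2z^2G_1'(z^2)}{G_2(z^2)}+(\text{terms of weight}\le2r-1).
\]
Hence, modulo polynomials of degree at most $r$,
\[
\phi_1\equiv\rho_0,\qquad\phi_2\equiv(\hf-\mu)\rho_0-2\rho_1 .
\]
By Lemma \ref{lem garland}, $\e_\lambda\phi_k\e_\lambda$ is congruent modulo $I_\lambda$ to an even element of $\e_\lambda F_{2r+1}\e_\lambda$. Proposition \ref{prop trace} then gives $f_k\in\cO_\lambda$ of degree at most $r$ such that $\phi_k(P)=f_k(P)$ whenever $(\mu,P)\in X_\lambda$. If $P$ is admissible, then $(\mu,P)\in X_\lambda$ by Proposition \ref{prop exist}, and $\phi_k(P)=0$ because $\Phi$ is a polynomial. So $f_k=0$ by Lemma \ref{lem interp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(2)}

By Corollary \ref{cor inj} and Proposition \ref{prop exist}, it remains to show that the highest weight $P$ of an irreducible supermodule $L$ is admissible. We use induction on $n$, for all $\mu$ at once. Let $\lambda$ be the shape of $P$, and put $m=\lambda_1$, $m'=\lambda_2$. We may assume $m'\geq1$.

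The sequence $(P_2,P_3,\ldots)$ is a highest weight for $\cH_{n-m}(\mu-1)$, so it is $(\mu-1)$-admissible. This is \eqref{eq adm} for $j\ge2$.

For $j=1$, note that $L$ is $(m,k-m)$-bounded as an $\cH_k(\mu)$-supermodule whenever $m\le k\le m+m'$, because $\e_{m+1}L=0$. If $m+m'<n$, take $k=m+m'$. The pair $(P_1,P_2)$ is an eigenvalue of $\cO_{(m,m')}$ on $\e_\lambda L\subseteq\e_{(m,m')}L$. It is therefore a highest weight for $\cH_k(\mu)$, and it is admissible by induction.

If $m+m'=n$, take $k=n-1$. The element $u_n$ commutes with $\cH_{n-1}$. Choose a common eigenvector of $u_n$ and $\cO_{(m,m'-1)}$ in $\e_{(m,m'-1)}L$. It lies in $\e_mL$, where $P_1$ is the only eigenvalue of $\mathbf P_1$. So its eigenvalues are $a$ and $(P_1,\tilde P_2)$, for some $a$ and $\tilde P_2$ with $P_2=(z^2-a)\tilde P_2$. By induction $(P_1,\tilde P_2)$ is admissible. Thus $\Phi(z)$ is the sum of a polynomial and a fraction $(\alpha z+\beta)/(z^2-a)$. Proposition \ref{prop two} gives $\alpha=\beta=0$, which is \eqref{eq adm} for $j=1$. \qed

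\section{Consequences}\label{s cons}

\subsection{Modules with a given central character}

An \emph{odd segment} is a set $\Delta=\{a,a+1,\ldots,a+2k\}$ with $a\in\C$ and $k\ge0$. We identify $\Delta$ with $-\Delta$. For an odd segment $\Delta$ and a partition $\tau$, put
\[
\chi_\Delta=\prod_{a\in\Delta}\ang a,\qquad\chi_\tau=\prod_{(i,j)\in\tau}\ang{\mu+2(j-i)-\hf}\ang{\mu+2(j-i)+\hf}.
\]

\begin{corollary}\label{cor count}
The number of elements of $\Irr\HH$ with central character $\chi$ equals the number of pairs $(\tau,\mathfrak s)$, with $\tau$ a partition and $\mathfrak s$ a multiset of odd segments, such that $\chi=\chi_\tau\prod_{\Delta\in\mathfrak s}\chi_\Delta$. It exceeds one if and only if $\chi$ is divisible by $\ang{\mu-\hf}\ang{\mu+\hf}$ or by some $\ang{a-1}\ang a\ang{a+1}$.
\end{corollary}

\begin{proof}
We count the functions $f$ of Lemma \ref{lem monotone}. They are reverse plane partitions, and we use the slicing method of \cite{OR}; compare Gansner's formula \cite{Gan}. We need the identities \cite[I.5, Examples 26 and 27]{Ma}
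\begin{align}
\sum_\kappa s_{\kappa/\alpha}(x)s_{\kappa/\beta}(x')&=\prod_{i,j}(1-x_ix'_j)^{-1}\sum_\kappa s_{\alpha/\kappa}(x')s_{\beta/\kappa}(x),\label{eq cauchy}\\
\sum_{\kappa\text{ even}}s_{\kappa/\alpha}(x)&=\prod_{i\le j}(1-x_ix_j)^{-1}\sum_{\kappa\text{ even}}s_{\alpha/\kappa}(x),\label{eq littlewood}
\end{align}
where a partition is even if all its parts are.

Give each factor $\ang a$ of $\prod_jP_j$ the weight $q_a$, where $q_a=q_{-a}$ are variables. The generating function of the admissible sequences is a product over the pairs $\{\Gamma_c,\Gamma_{-c}\}$. Fix a pair, and take $c=\mu-\frac12$ if the pair allows it. Put $D=c-\frac12+2\Z$ and $U=D+1$. For $a\in c+\Z$, let $\kappa(a)$ list the values $f(j,a)$ with $(j,a)\in\Gamma_c$. Monotonicity says that the $\kappa(a)$ are partitions, and that the step from $\kappa(b-\frac12)$ to $\kappa(b+\frac12)$ adds a horizontal strip if $b\in U$ and removes one if $b\in D$.

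Choose monomials $v_b$ with $v_{a+1/2}=q_av_{a-1/2}$. Up to an overall factor, the weight of $P$ is obtained by giving weight $v_b^{-1}$ to each box added at $b$ and $v_b$ to each box removed at $b$. To compute a given coefficient, we may restrict $b$ to a long finite interval. The first partition is then a column $(1^K)$. If $H\subset\Gamma_c$, then $K$ is the number of $b\in D$ in the interval with $b\le\mu-1$, and otherwise $K=0$.

If $\Gamma_c\ne\Gamma_{-c}$, the last partition is empty. Moving all removals before all additions by \eqref{eq cauchy}, we obtain
\begin{equation}\label{eq gf}
s_{(1^K)}(v_b:b\in D)\prod_{b\in U,\ b'\in D,\ b<b'}(1-v_{b'}/v_b)^{-1}.
\end{equation}
If $\Gamma_c=\Gamma_{-c}$, take a symmetric interval and $v_{1/2}=q_0^{1/2}$, so that $v_{-b}=v_b^{-1}$. The function $f$ is determined by the $\kappa(a)$ with $a\le0$, and $\kappa(0)$ is required to be even. Apply \eqref{eq cauchy} and then \eqref{eq littlewood}. The only even partition inside a column is the empty one. We obtain \eqref{eq gf} again, with the pairs $(b,b')$ and $(-b',-b)$ identified.

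In both cases $v_{b'}/v_b$ is the weight of $\chi_\Delta$ for $\Delta=\{b+\frac12,\ldots,b'-\frac12\}$. As the pair $\{\Gamma_c,\Gamma_{-c}\}$ varies, every odd segment occurs once. Finally, when $H\subset\Gamma_c$, the monomials of $s_{(1^K)}$ correspond to the subsets $\{\mu+1-2i+2\tau_i:1\le i\le K\}$ of $D$, with $\tau$ a partition. The empty partition gives the overall factor, and dividing by it leaves the weight of $\chi_\tau$. This proves the first assertion, and the second follows.
\end{proof}

\subsection{Type $D_n$}

Let $\kk'=0$, so that $\mu=0$. The algebra $\HH_D$ of type $D_n$ is the subalgebra of $\HH$ generated by $W(D_n)$, the $x_i$ and the $c_i$ \cite[Section 4.3]{Ch}. We have $\HH=\HH_D\oplus\HH_Ds_n$, and conjugation by $s_n$ is the diagram automorphism of $\HH_D$. Let $\varepsilon$ be the automorphism of $\HH$ that fixes $\HH_D$ and sends $s_n$ to $-s_n$. Twisting by $\varepsilon$ defines an involution $P\mapsto P^\varepsilon$ of the $0$-admissible sequences, which preserves $\prod_jP_j$.

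\begin{corollary}\label{cor D}
Restriction of the modules $L(P)$ gives a bijection from the orbits of $P\mapsto P^\varepsilon$ to the orbits of the diagram automorphism on $\Irr\HH_D$. If $\ang{\hf}^2$ does not divide $\prod_jP_j$, then $P^\varepsilon=P$.
\end{corollary}

\begin{proof}
The first assertion is Clifford theory for $\HH=\HH_D\rtimes\Z/2$.

On $\cH_n$, the automorphism $\varepsilon$ changes the sign of $t_0$ and fixes the other generators in \eqref{eq tt}--\eqref{eq bb}. Let $\beta$ be the antisymmetrized product of $b_1,\ldots,b_n$. The $b_i$ generate a Clifford algebra over $\C[u_1,\ldots,u_n]$. Hence $b_j\beta=(-1)^{n-1}\beta b_j$ and
\[
\pm\beta^2=\det\big(\hf\{b_i,b_j\}\big)=\prod_i(u_i-\tfrac14)+\frac\nu2\sum_j\prod_{i\ne j}(u_i-\tfrac14).
\]
Since $\mu=0$, we have $t_0\beta=(-1)^n\beta t_0$. For $i\ge1$ put $b^\pm=b_i\pm b_{i+1}$. Then $t_ib^-t_i=b^-$ and $t_ib^+t_i=-b^++2\sqrt2\,t_i$. The antisymmetrized product of $b^-$, $t_i$ and the $b_j$ with $j\ne i,i+1$ vanishes, because $b^-$ and $t_i$ commute with each other and anticommute with these $b_j$. Therefore $t_i\beta=(-1)^{n-1}\beta t_i$. It follows that $\beta a=\varepsilon(a)\beta$ for all even $a\in\cH_n$.

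Suppose that $\ang{\hf}^2$ does not divide $\prod_jP_j$. By Lemma \ref{lem basic}(2), $M=L(P)\otimes\Cl(\gamma_0)$ is an $\cH_n(0,\nu')$-supermodule for any $\nu'$. For a suitable $\nu'$ the element $\beta$ of that algebra is invertible on $M$. It then intertwines the actions of $S_n$ and the $u_i$ on $M$ and on its twist by $\varepsilon$. These actions are multiples of those on $L(P)$ and $L(P^\varepsilon)$, so $P^\varepsilon=P$.
\end{proof}

The hypothesis cannot be dropped. For $n=2$ the involution exchanges $(\ang\hf^2)$ and $(\ang\hf,\ang\hf)$.

\subsection{The Dirac element}\label{ss dirac}

Chan's Dirac element is $\sum_iy_i'$, where $y'_i-x_ic_i$ lies in $\mathcal K$ and $y_i'$ commutes with the sign changes in $W$ \cite[Sections 4.2 and 4.4]{Ch}. Then $y'_{n+1-i}+\kk y_i$ is an odd element of $\mathcal K$ that anticommutes with all $\gamma_j$, so it is zero. The Dirac element is therefore $-\kk(y_1+\cdots+y_n)$.

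By the main theorem of \cite{Ch}, a $\Seg(W)$-type in the Dirac cohomology of an irreducible module determines its central character. Theorem \ref{thm main} lists the modules with that central character.

The presentation \eqref{eq yy} also gives modules on which the Dirac element vanishes, by letting all $y_i$ act as zero. On the trivial representation of $S_n$ this is possible exactly when $\nu=2(\mu+n-1)$, that is, when $N=2(n-1)\kk^2+\sqrt2\,\kk\kk'$. This is the value of $N$ for the Steinberg type module in \cite[Section 5]{Ch}. On the Specht module of a rectangle with $q$ rows and $p$ columns, each $K_i$ acts by $\mu+p-q$. So the original algebra of \cite{KW}, with $N=0$, has such a module whenever $n=pq$ and $\mu=q-p$. The square partitions give examples in type $D_n$.

\begin{thebibliography}{KW2}

\bibitem[AS]{AS} T. Arakawa and T. Suzuki, \emph{Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra 209 (1998).

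\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Hecke-Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$}, Represent. Theory 5 (2001).

\bibitem[Ch]{Ch} K. Y. Chan, \emph{Dirac cohomology for degenerate affine Hecke-Clifford algebras}, arXiv:1310.6668.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[CT]{CT} D. Ciubotaru and P. Trapa, \emph{Functors for unitary representations of classical real groups and affine Hecke algebras}, Adv. Math. 227 (2011).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. 36 (1988).

\bibitem[EFM]{EFM} P. Etingof, R. Freund and X. Ma, \emph{A Lie-theoretic construction of some representations of the degenerate affine and double affine Hecke algebras of type $BC_n$}, Represent. Theory 13 (2009).

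\bibitem[Gan]{Gan} E. Gansner, \emph{The Hillman-Grassl correspondence and the enumeration of reverse plane partitions}, J. Combin. Theory Ser. A 30 (1981).

\bibitem[Gar]{Gar} H. Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra 53 (1978).

\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, \emph{Degenerate affine Hecke-Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. 268 (2011).

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. 711 (2016).

\bibitem[KW]{KW} T. Khongsap and W. Wang, \emph{Hecke-Clifford algebras and spin Hecke algebras I: the classical affine type}, Transform. Groups 13 (2008); arXiv:0704.0201.

\bibitem[KW2]{KW2} T. Khongsap and W. Wang, \emph{Hecke-Clifford algebras and spin Hecke algebras IV: odd double affine type}, SIGMA 5 (2009).

\bibitem[KKZ]{KKZ} E. Kirkman, J. Kuzmanovich and J. Zhang, \emph{Invariants of $(-1)$-skew polynomial rings under permutation representations}, Contemp. Math. 623 (2014).

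\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge Univ. Press, 2005.

\bibitem[LS]{LS} V. Levandovskyy and A. Shepler, \emph{Quantum Drinfeld Hecke algebras}, arXiv:1111.4975.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras III}, Represent. Theory 6 (2002).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[NW]{NW} D. Naidu and S. Witherspoon, \emph{Hochschild cohomology and quantum Drinfeld Hecke algebras}, arXiv:1111.5243.

\bibitem[Na]{Na} M. Nazarov, \emph{Young's symmetrizers for projective representations of the symmetric group}, Adv. Math. 127 (1997).

\bibitem[OR]{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003).

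\bibitem[Se]{Se} A. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR Sb. 51 (1985).

\bibitem[SW]{SW} L. Shi and J. Wan, \emph{On representation theory of cyclotomic Hecke-Clifford algebras}, arXiv:2501.06763.

\bibitem[St]{St} J. Stembridge, \emph{The projective representations of the hyperoctahedral group}, J. Algebra 145 (1992).

\bibitem[Vo]{Vo} D. Vogan, \emph{The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. 109 (1979).

\bibitem[Wa]{Wa} J. Wan, \emph{Completely splittable representations of affine Hecke-Clifford algebras}, J. Algebraic Combin. 32 (2010).

\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
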